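\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\eps{\varepsilon}
\def\Ndb{\mathbb N}
\def\Rdb{\mathbb R}
\def\Edb{\mathbb E}

\begin{document}
\title[Bounded geometry and coarse universality]{Bounded geometry does not
detect the coarse universality of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct a Banach space which coarsely contains every
metric space with bounded geometry, but not every locally finite metric space.
It can be chosen to omit a locally finite subset of any given Banach space that
does not coarsely embed into a Hilbert space. It can also be chosen to have
expanders of arbitrarily slowly growing degree, although it has none of bounded
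degree.
\end{abstract}

\subjclass[2020]{46B85 (primary), 46B20, 51F30, 05C48 (secondary)}

\maketitle

\section{Introduction}\label{intro}

All Banach spaces in this paper are real. We call a metric space {\it locally
finite} when its balls are finite. It has {\it bounded geometry} when, for each
$r>0$, the cardinalities of its balls of radius $r$ have a finite upper bound.

Given a map $f$ from a metric space $(M,d)$ to a metric space $(M',d')$, put
$$\rho_f(t)=\inf_{d(x,y)\geq t}d'(f(x),f(y)),\qquad
\omega_f(t)=\sup_{d(x,y)\leq t}d'(f(x),f(y)).$$
The map is a {\it coarse embedding} if $\omega_f$ takes finite values and
$\rho_f$ tends to infinity. It is a {\it uniform embedding} if $\rho_f(t)>0$
for all $t>0$ and $\omega_f(t)\to 0$ as $t\to 0$. A Banach space is {\it
coarsely universal} for a class of metric spaces if it admits a coarse
embedding of each member of the class.

Let $X$ be a Banach space. Finite connected regular graphs $(V_k,E_k)$ with
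$|V_k|\to\infty$ are {\it $X$-expanders with constant $C$} if, for all $k$ and
all $f:V_k\to X$,
$$\frac{1}{|V_k|^2}\sum_{x,y\in V_k}\|f(x)-f(y)\|\leq
\frac{C}{|E_k|}\sum_{\{x,y\}\in E_k}\|f(x)-f(y)\|.$$
We do not include a bound on the degrees in this definition. If the degrees are
bounded, then the graphs, placed far apart, form a space with bounded geometry
which does not coarsely embed into $X$. This observation goes back to Gromov.

\medskip
Bounded geometry is the setting of finitely generated groups and of the work of
Kasparov and Yu on the coarse Novikov conjecture \cite{KY}. Brown and Guentner
\cite{BG} proved that each space with bounded geometry coarsely embeds into a
reflexive space, and Kalton \cite{K} extended this to locally finite spaces.
Baudier and Lancien \cite{BL} then showed that a Banach space without cotype
contains a bi-Lipschitz copy of every locally finite metric space, and they
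asked about the converse. For bi-Lipschitz embeddings the converse holds (see
\cite{B}). Moreover, spaces with bounded geometry suffice to test it, because
every finite metric space embeds with small distortion into a graph of maximal
degree $3$ (see \cite{O13}).

The coarse situation is different. Mendel and Naor \cite{MN08} proved that a
space with non trivial type is not coarsely universal for locally finite
spaces. But Cheng and Liu \cite{CL} have just constructed a space with finite
cotype which is coarsely universal for all separable metric spaces. So cotype
does not describe coarse universality.

The natural remaining candidate is a description by graphs of bounded degree.
Indeed, for the main classes of Banach spaces known not to be universal, such
graphs are the witnesses. This was shown by Ozawa \cite{Oz} when the unit ball
uniformly embeds into a Hilbert space, by Lafforgue \cite{L} for spaces with non
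trivial type, and by Braga, Gartland, Lancien, Motakis, Perneck\'a and
Schlumprecht \cite{H} for spaces with Property (H). Mendel and Naor \cite{MN14}
also gave a general procedure which turns expanders of small unbounded degree
into expanders of bounded degree, for targets having metric Markov cotype. Is
the failure of coarse universality always witnessed by a space with bounded
geometry? We have not seen this question in print for general Banach spaces. It
is asked in \cite{EMN} for the class of nonpositively curved spaces.

\medskip
We show that the answer is negative, even for reflexive spaces. In fact,
universality for bounded geometry does not force the presence of any Banach
space beyond the Hilbertian ones, in the following sense. The locally finite
subsets of a Banach space $Z$ coarsely embed into every space which is coarsely
universal for bounded geometry if and only if $Z$ coarsely embeds into a Hilbert
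space. We also show that no degree reduction is possible in general, however
slowly the degrees grow. Finally, there is a continuum of spaces which all
contain every space with bounded geometry, and which are pairwise incomparable
already on their locally finite subsets.

Our space is a sum of blocks with a lacunary choice of parameters. At the size
of a given obstruction, the late blocks look like subspaces of $\ell_1$, and the
early blocks are controlled by renormings of a Hilbert space. We then exhibit
Poincar\'e inequalities whose constant does not depend on the renorming.

Several ingredients come from elsewhere. The use of a Riesz product to compare
truncated transportation norms at two scales is due to Cheng and Liu \cite{CL},
who estimate cotype constants in this way. Lemma \ref{cube} combines the bump
functions of \cite{BG} with Assouad's colouring \cite{As}. The proof of Lemma
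\ref{banach} uses the duality between embeddings and Poincar\'e inequalities
\cite{O09,T}, the invariant means of \cite{AMM}, and martingale smoothing as in
\cite{MN14,EMN}. A related statement for maps into a Hilbert space with its
usual norm is in \cite{AKR}.

\section{Results}\label{results}

\begin{Thm}\label{main} Let $(Z_j)_{j\geq1}$ be Banach spaces, none of which
coarsely embeds into a Hilbert space, and let $\Delta:\Ndb\to\Ndb$ tend to
infinity. There is a separable Banach space $X$ with the following properties.

(i) Every metric space with bounded geometry coarsely embeds into $X$. In
particular, there are no $X$-expanders of bounded degree.

(ii) Each $Z_j$ has a locally finite subset which does not coarsely embed into
$X$. Moreover, $Z_j$ does not uniformly embed into $X$.

(iii) There are $X$-expanders $H_k=(V_k,E_k)$, with constant $18$, such that the
degree of $H_k$ is at most $\Delta(|V_k|)$.
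\end{Thm}

For instance, one can take $Z_j=\ell_p$ with $p>2$, by \cite{JR}.

\begin{proof} We begin with the blocks. For a point $s$ of a finite set $S$, we
denote by $\delta_s$ the corresponding basis vector of $\Rdb^S$.

\begin{Lem}\label{block} Let $(S,d)$ be a finite metric space, and let $N\geq 2$
and $K\geq 1$ be integers. There is a norm on $\Rdb^S$ such that the resulting
space $Y=Y(S,N,K)$ embeds linearly and isometrically into some $\ell_\infty^m$
and satisfies:

(a) $\|\delta_s-\delta_t\|\leq 2+d(s,t)$ for all $s,t\in S$, and
$\|\delta_s-\delta_t\|\geq 2K$ whenever $d(s,t)\geq 2N^K$.

(b) For any $\mu_1,\dots,\mu_N\in Y$, there is a linear map $T:Y\to\ell_1$ such
that $\|T\|\leq 2$ and $\|T\mu_a\|_1\geq\|\mu_a\|$ for $1\leq a\leq N$.
\end{Lem}

\begin{proof} Let $B_0$ be the set of all functions $h:S\to[-1,1]$. For $1\leq
i\leq K$, let $B_i$ consist of the $N^{-i}$-Lipschitz members of $B_0$. Define
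$$p_i(\mu)=\max_{h\in B_i}\langle h,\mu\rangle,\qquad
\|\mu\|=\sum_{i=0}^K p_i(\mu).$$
Here $p_0$ is the $\ell_1$ norm. The norm $\|\cdot\|$ is the support function of
the symmetric polytope $B_0+\dots+B_K$, which gives the embedding into
$\ell_\infty^m$. For $i\geq 1$,
$$p_i(\delta_s-\delta_t)=\min\{2,N^{-i}d(s,t)\},$$
the maximum being attained at $h=\min\{1,N^{-i}d(\cdot,t)-1\}$. This proves (a).

To prove (b), fix $1\leq i\leq K$ and choose $h_1,\dots,h_N\in B_i$ with
$\langle h_a,\mu_a\rangle=p_i(\mu_a)$. To each $s\in S$ we associate the product
probability on $\{-1,1\}^N$ given by
$$\pi_s(\eps)=\prod_{a=1}^N\frac{1+\eps_ah_a(s)}{2},$$
and we set $T_i\mu=\sum_s\mu(s)\pi_s\in\ell_1(\{-1,1\}^N)$. Since
$\sum_\eps\eps_a\pi_s(\eps)=h_a(s)$, we have
$$\|T_i\mu_a\|_1\geq\langle h_a,\mu_a\rangle=p_i(\mu_a).$$
On the other hand, changing one factor at a time gives
$$\|\pi_s-\pi_t\|_1\leq\sum_{a=1}^N|h_a(s)-h_a(t)|\leq N^{-(i-1)}d(s,t).$$
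So for any $\varphi:\{-1,1\}^N\to[-1,1]$, the function
$s\mapsto\langle\varphi,\pi_s\rangle$ belongs to $B_{i-1}$. It follows that
$\|T_i\mu\|_1\leq p_{i-1}(\mu)$ for every $\mu$. The map
$T\mu=(\mu,T_1\mu,\dots,T_K\mu)$, with values in the $\ell_1$-sum of the above
spaces, satisfies (b).
\end{proof}

The next lemma is the only place where bounded geometry is used. We write
$Q(R,J)$ for the set $\{-R,\dots,R\}^J$ with the $\ell_\infty$ distance.

\begin{Lem}\label{cube} Let $(M,d)$ have bounded geometry. There is an integer
valued metric $d'$ on $M$ such that the identity from $(M,d)$ to $(M,d')$ is a
coarse embedding and the following holds. For all integers $R\geq1$ and
$J\geq(2R)^{2R}$, there is a random $1$-Lipschitz map $u:(M,d')\to Q(R,J)$,
defined on the probability space $[0,1]$, such that
$$\mathbb P\big(\|u(x)-u(y)\|_\infty\geq R\big)\geq\frac12\qquad
\text{whenever }d'(x,y)\geq R.$$
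\end{Lem}

\begin{proof} Let $C(r)$ be the largest cardinality of a closed $d$-ball of
radius $r\geq0$, and let $\phi(r)=\max\{\lceil r\rceil,C(r)\}$. Define $d'(x,y)$
as the minimum of $\sum_i\phi(d(x_{i-1},x_i))$ over all finite chains from $x$
to $y$, the empty chain being allowed if $x=y$. Then $d\leq d'\leq\phi(d)$.

Fix $x\in M$ and an integer $r\geq1$. The set of all $y$ with $\phi(d(x,y))\leq
r$ is finite and contains $x$. If $y$ is its farthest point from $x$, this set
has at most $C(d(x,y))\leq r$ elements. A chain of total cost at most $r$ has at
most $r$ steps. Hence a closed $d'$-ball of radius $r$ has at most $r^r$ points.

Since $M$ is countable, we can therefore choose greedily a colouring
$c:M\to\{1,\dots,J\}$ such that $d'(z,z')>2R$ for any two distinct points of the
same colour. Let $(\eps_z)_{z\in M}$ be independent uniform signs. The $j$-th
coordinate of $u(x)$ is defined by
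$$u(x)_j=\sum_{c(z)=j}\eps_z\big(R-d'(x,z)\big)_+.$$
At most one term of this sum is non zero, so $u(x)\in Q(R,J)$. If the sums for
$x$ and $y$ have non zero terms with distinct indices $z$ and $z'$, then
$$|u(x)_j-u(y)_j|\leq 2R-d'(x,z)-d'(y,z')\leq 2R-d'(z,z')+d'(x,y)\leq d'(x,y).$$
In all other cases at most one index $z$ is involved, and the same bound is
clear.

Finally, suppose that $d'(x,y)\geq R$ and let $j=c(x)$. Then $u(x)_j=\eps_xR$,
whereas $u(y)_j$ does not depend on $\eps_x$. For at least one value of
$\eps_x$, these two numbers differ by at least $R$.
\end{proof}

We now turn to the obstructions. A Banach space $(W,\|\cdot\|)$ will be called
{\it $D$-Hilbertian} if it carries a Hilbert norm $|\cdot|$ with
$$\|w\|\leq|w|\leq D\|w\|\qquad(w\in W).$$
This class is stable under $\ell_2$-sums and ultraproducts. A {\it test} is a
triple $(F,\sigma,\tau)$, where $F$ is a finite set and $\sigma,\tau$ are
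probability measures on $F\times F$. For a map $f$ from $F$ to a Banach space
and for $r\in\{1,2\}$, we write
$$\sigma_r(f)=\int\|f(x)-f(y)\|^r\,d\sigma(x,y),\qquad
\tau_r(f)=\int\|f(x)-f(y)\|^r\,d\tau(x,y).$$
A {\it $D$-test} is a test such that $\tau_2(f)\leq 9\,\sigma_2(f)$ for every
map $f$ from $F$ to a $D$-Hilbertian space. The point is that the constant $9$
does not depend on $D$.

\begin{Lem}\label{first} Let $(F,\sigma,\tau)$ be a $D$-test, with $D\geq1$.

(a) If $m\leq D^2$, then $\tau_1(f)\leq9\,\sigma_1(f)$ for all
$f:F\to\ell_\infty^m$.

(b) If $N\geq|F|^2$, then $\tau_1(f)\leq18\,\sigma_1(f)$ for all $f:F\to
Y(S,N,K)$.
\end{Lem}

\begin{proof} The curve $\gamma(t)=1_{(-\infty,t]}-1_{(-\infty,0]}$ in
$L_2(\Rdb)$ satisfies $\|\gamma(s)-\gamma(t)\|_2^2=|s-t|$. Applying it in each
coordinate, we get a map $\Gamma:\ell_\infty^m\to\ell_\infty^m(L_2)$ with
$\|\Gamma(v)-\Gamma(w)\|^2=\|v-w\|_\infty$. The space $\ell_\infty^m(L_2)$ is
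$\sqrt m$-Hilbertian. So (a) is the test inequality for $\Gamma\circ f$.

By summing the case $m=1$ over the coordinates, we see that
$\tau_1\leq9\,\sigma_1$ for maps into $\ell_1$. Now let $T$ be given by Lemma
\ref{block} for the vectors $f(x)-f(y)$, $x,y\in F$. Then
$$\tau_1(f)\leq\tau_1(Tf)\leq9\,\sigma_1(Tf)\leq18\,\sigma_1(f).\qedhere$$
\end{proof}

We need two sources of $D$-tests. The first one is a standard spectral estimate.
We regard a regular graph $(V,E)$ as a test, with $\sigma$ uniform on the
oriented edges and $\tau$ uniform on $V\times V$.

\begin{Lem}\label{graph} For every $D\geq1$, there are arbitrarily large
connected regular graphs, all of the same degree, which are $D$-tests.
\end{Lem}

\begin{proof} By \cite{LPS}, there are arbitrarily large connected regular
graphs of a fixed degree whose averaging operator $A$ has norm at most $1/(3D)$
on the scalar functions of mean zero. The same bound holds for Hilbert valued
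functions.

Let $W$ be $D$-Hilbertian and let $f:V\to W$. We may assume that $f$ has mean
zero. In the norm of $L_2(V;W)$, we have $\|Af\|\leq\frac13\|f\|$ and, by
convexity, $\|f-Af\|\leq\sigma_2(f)^{1/2}$. Therefore
$\tau_2(f)^{1/2}\leq2\|f\|\leq3\,\sigma_2(f)^{1/2}$.
\end{proof}

The second source is any Banach space which does not coarsely embed into a
Hilbert space. For $R>1$, a test $(F,\sigma,\tau)$ {\it has gap $R$ in $Z$} if
$F\subset Z$, the measure $\sigma$ is carried by the pairs at distance at most
$1$, and $\tau$ is carried by the pairs at distance at least $R$.

\begin{Lem}\label{banach} Suppose that the Banach space $Z$ does not coarsely
embed into a Hilbert space. Then, for all $D\geq1$ and $R>1$, there is a
$D$-test with gap $R$ in $Z$.
\end{Lem}

\begin{proof} 1) We first record a duality statement. Let $D\geq1$, $R>1$ and
$c>0$. Assume that no test with gap $R$ in $Z$ satisfies $\tau_2\leq
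c\,\sigma_2$ for all maps into $D$-Hilbertian spaces. We claim that there are a
$D$-Hilbertian space $W$ and a map $f:Z\to W$ with $\omega_f(1)\leq1$ and
$\rho_f(R)\geq\sqrt c$.

Call a pair of points {\it near} if its distance is at most $1$, and {\it far}
if its distance is at least $R$. Let $F\subset Z$ be a finite set containing $0$
and a far pair. The kernels $\|f(x)-f(y)\|^2$, for $f$ mapping $F$ to a
$D$-Hilbertian space, form a convex cone $\mathcal K$ in $\Rdb^{F\times F}$. Let
$U$ be the open convex set of all kernels which are less than $1$ on the near
pairs and greater than $c$ on the far pairs.

If $\mathcal K\cap U$ were empty, some non zero linear functional would be non
positive on $\mathcal K$ and non negative on $U$. The second condition forces it
to be of the form $\beta-\alpha$, where $\beta$ is a non negative measure on the
far pairs, $\alpha$ is a non negative measure on the near pairs, and
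$\|\alpha\|_1\leq c\|\beta\|_1$. In particular $\beta\neq0$, and we normalize it
to be a probability. Adding mass to $\alpha$ at the pair $(0,0)$, where all the
kernels of $\mathcal K$ vanish, we may assume that $\|\alpha\|_1=c$. Then the
test $(F,\alpha/c,\beta)$ contradicts our assumption.

So there is a map $f_F$ from $F$ to a $D$-Hilbertian space whose kernel belongs
to $U$, and we may take $f_F(0)=0$. For a fixed $x\in Z$, we have
$\|f_F(x)\|\leq\|x\|+1$ as soon as $F$ contains a suitable subdivision of the
segment $[0,x]$. The ultraproduct of the maps $f_F$, along an ultrafilter
refining the order of inclusion, proves the claim.

\smallskip 2) There is a constant $c$ such that, for every $R>1$, some test with
gap $R$ in $Z$ satisfies $\tau_2\leq c\,\sigma_2$ for all Hilbert valued maps.

Otherwise, 1) applied with $D=1$ and $c=16^j$ provides numbers $R_j$ and Hilbert
valued maps $f_j$ on $Z$ such that $f_j(0)=0$, $\omega_{f_j}(1)\leq1$ and
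$\rho_{f_j}(R_j)\geq4^j$. Since $\omega_{f_j}(t)\leq t+1$, the map
$(2^{-j}f_j)_{j\geq1}$ is then a coarse embedding of $Z$ into a Hilbert space.

\smallskip 3) Suppose now that the lemma fails for some $D$ and $R$. By 1), there
is a map $f$ from $Z$ to a $D$-Hilbertian space $W$ with $\omega_f(1)\leq1$ and
$\rho_f(R)\geq3$. Fix an integer $n>4cD^2$, where $c$ is given by 2). Take the
test with gap $nR$ from 2) and divide its points by $n$. We obtain a test
$(F,\sigma,\tau)$, with $F\subset Z$, such that $\tau_2\leq c\,\sigma_2$ for
Hilbert valued maps. The pairs charged by $\sigma$ are at distance at most
$1/n$, and those charged by $\tau$ are at distance at least $R$.

Let $\nu$ be the law of $x-y$ when $(x,y)$ has law $\sigma$. Let
$\xi_1,\dots,\xi_n$ be independent random vectors with law
$\frac12(\delta_0+\nu)$. For $0\leq i\leq n$ and $v\in Z$, put
$$g_i(v)=\Edb f(v+\xi_1+\dots+\xi_i).$$
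As $\|\xi_1+\dots+\xi_i\|\leq1$, we have $\|g_i(v)-f(v)\|\leq1$. This estimate is
made in the original norm of $W$, so it does not involve $D$. Consequently
$$|g_i(x)-g_i(y)|\geq\|g_i(x)-g_i(y)\|\geq1\qquad\text{if }\|x-y\|\geq R.$$
Fix a translation invariant mean $\mathfrak m$ on the bounded functions on the
abelian group $Z$. Since the increments of $f$ over a fixed vector are bounded,
we can define
$$\psi_i(w)=\mathfrak m\big(v\mapsto|g_i(v+w)-g_i(v)|^2\big).$$
We apply the test inequality, in the Hilbert norm, to each of the maps $x\mapsto
g_i(v+x)$, and we take the mean in $v$. This yields
\begin{equation}\label{lower}
1\leq c\int\psi_i\,d\nu\qquad(0\leq i\leq n).
\end{equation}

On the other hand, for a fixed $v$, the sequence
$M_j=g_{n-j}(v+\xi_1+\dots+\xi_j)$, $0\leq j\leq n$, is a martingale in the
Hilbert space $(W,|\cdot|)$. Hence
$$\sum_{j=1}^n\Edb|M_j-M_{j-1}|^2=\Edb|M_n-\Edb M_n|^2\leq
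\Edb|M_n-f(v)|^2\leq D^2.$$
Write $v_j=v+\xi_1+\dots+\xi_{j-1}$ and let $\xi_j'$ be an independent copy of
$\xi_j$. The law of $(\xi_j,\xi_j')$ dominates
$\frac14(\nu\otimes\delta_0+\delta_0\otimes\nu)$. Thus
\begin{equation*}
\begin{split}
\Edb|M_j-M_{j-1}|^2&=\frac12\,\Edb|g_{n-j}(v_j+\xi_j)-g_{n-j}(v_j+\xi_j')|^2\\
&\geq\frac14\,\Edb\int|g_{n-j}(v_j+w)-g_{n-j}(v_j)|^2\,d\nu(w).
\end{split}
\end{equation*}
All these expectations are finite sums, so they commute with $\mathfrak m$.
Summing over $j$ and taking the mean in $v$, we get
$\sum_{i=0}^{n-1}\int\psi_i\,d\nu\leq4D^2$. Together with (\ref{lower}), this
gives $n\leq4cD^2$, which is a contradiction.
\end{proof}

We can now construct $X$. Put $N_0=2$. Let $k\geq1$ and suppose that
$Y_1,\dots,Y_{k-1}$ have been defined. We make the following choices, in this
order.

\smallskip 1) We choose $D_k\geq1$ so that each of $Y_1,\dots,Y_{k-1}$ embeds
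linearly and isometrically into some $\ell_\infty^m$ with $m\leq D_k^2$.

\smallskip 2) We choose a finite family $\mathcal T_k$ of $D_k$-tests. For each
$j\leq k$, it contains a test with gap $k+1$ in $Z_j$, given by Lemma
\ref{banach}. It also contains a graph $H_k=(V_k,E_k)$ given by Lemma
\ref{graph}. We take this graph so large that $|V_k|\geq k$, that its degree is
at most $\Delta(|V_k|)$, and that at least half of the pairs in $V_k\times V_k$
are at distance at least $k$.

\smallskip 3) We choose an integer $N_k\geq N_{k-1}$ such that $N_k\geq|F|^2$
for every test $(F,\sigma,\tau)$ in $\mathcal T_k$, and we put
$R_k=2N_k^{4^k}$.

\smallskip 4) We choose an integer $J_k\geq(2R_k)^{2R_k}$ and we define
$$Y_k=Y\big(Q(R_k,J_k),N_k,4^k\big).$$

\smallskip\noindent Our space is
$$X=\Big(\sum_{k=1}^\infty L_1([0,1];Y_k)\Big)_{\ell_1}.$$

\medskip Let us prove (i). Let $M$ have bounded geometry and fix $x_0\in M$. Let
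$d'$ and $u_k:M\to Q(R_k,J_k)$ be given by Lemma \ref{cube}. We consider the
random vector $f_k(x)=\delta_{u_k(x)}$ as an element of $L_1([0,1];Y_k)$. Since
distinct points are at $d'$-distance at least $1$, Lemma \ref{block} gives
$$\|f_k(x)-f_k(y)\|\leq3\,d'(x,y),$$
and
$$\|f_k(x)-f_k(y)\|\geq4^k\qquad\text{if }d'(x,y)\geq R_k.$$
Therefore the map
\begin{equation}\label{emb}
f(x)=\big(2^{-k}(f_k(x)-f_k(x_0))\big)_{k\geq1}
\end{equation}
is $3$-Lipschitz from $(M,d')$ to $X$, and $\rho_f(R_k)\geq2^k$ for all $k$. So
it is a coarse embedding.

\medskip Consider now a test $(F,\sigma,\tau)$ in $\mathcal T_k$. The inequality
\begin{equation}\label{key}
\tau_1(f)\leq18\,\sigma_1(f)
\end{equation}
holds for every $l$ and every $f:F\to Y_l$. This follows from Lemma
\ref{first}(a) if $l<k$, and from Lemma \ref{first}(b) if $l\geq k$. Integrating
over $[0,1]$ and summing over $l$, we see that (\ref{key}) holds for every
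$f:F\to X$. For the graphs $H_k$, this is (iii).

To prove (ii), fix $j$. For $k\geq j$, let $F_k\subset Z_j$ be the underlying set
of the test with gap $k+1$ in $\mathcal T_k$. Translate $F_k$ so that it does not
meet the ball of radius $k$ centered at $0$. Then $M=\bigcup_{k\geq j}F_k$ is
locally finite. By (\ref{key}), any map $f:M\to X$ satisfies
$$\rho_f(k)\leq18\,\omega_f(1)\qquad(k\geq j),$$
so it is not a coarse embedding. Similarly, if $f$ maps $Z_j$ to $X$, we apply
(\ref{key}) to the map $x\mapsto f(x/k)$ on $F_k$. We get
$\rho_f(1)\leq18\,\omega_f(1/k)$ for all $k\geq j$, so $f$ is not a uniform
embedding.
\end{proof}

The assumption on the spaces $Z_j$ is also necessary.

\begin{Cor}\label{char} For a Banach space $Z$, the following are equivalent.

(i) $Z$ coarsely embeds into a Hilbert space.

(ii) Every Banach space which is coarsely universal for bounded geometry is
coarsely universal for the locally finite subsets of $Z$.
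\end{Cor}

\begin{proof} Theorem \ref{main} shows that (ii) implies (i). Conversely, a space
which is coarsely universal for bounded geometry contains expanders, so it is
infinite dimensional. It remains to use a theorem of Ostrovskii \cite{O09}: a
locally finite metric space which coarsely embeds into a Hilbert space coarsely
embeds into every infinite dimensional Banach space.
\end{proof}

A single space can be made to exclude all the Banach spaces of large cotype.

\begin{Cor}\label{cotype} There is a separable Banach space $X$, coarsely
universal for bounded geometry, such that every Banach space which embeds
coarsely or uniformly into $X$ has cotype $q$ for all $q>2$.
\end{Cor}

\begin{proof} Apply Theorem \ref{main} with $Z_j=\ell_{2+1/j}$. Suppose that $Z$
fails to have cotype $q$ for some $q>2$. By the Maurey--Pisier theorem
\cite{MP}, there is $p\in(2,\infty]$ such that $Z$ contains almost isometric
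copies of all the $\ell_p^n$. Choose $r=2+1/j<p$. Put $\theta=r/p$ if $p<\infty$,
and $\theta=1$ otherwise.

Every finite subset of $\ell_r$, with the metric $\|x-y\|^\theta$, embeds
isometrically into $L_p$. This is \cite[Remark 5.10]{MN04} for $p<\infty$, and
Fr\'echet's embedding for $p=\infty$. So such a set embeds into $Z$ with
distortion at most $2$. Hence, for large $k$, the test of $\mathcal T_k$ in $Z_j$
is carried to a test with gap $k^\theta/2$ in $Z$, which still satisfies
(\ref{key}). We conclude as in the proof of (ii).
\end{proof}

The same blocks give a reflexive example, and the embeddings can be made
equivariant.

\begin{Prop}\label{reflexive} The separable reflexive space
$$X'=\Big(\sum_{k=1}^\infty L_2([0,1];Y_k)\Big)_{\ell_2}$$
is coarsely universal for bounded geometry, but not for locally finite metric
spaces. Moreover, every countable group has a proper action by affine isometries
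on $X$ and on $X'$.
\end{Prop}

\begin{proof} The two estimates on $f_k$ remain true in $L_2([0,1];Y_k)$. So
(\ref{emb}) also defines a coarse embedding into $X'$.

Consider the test $H_k$ and a map $f:V_k\to Y_l$ of mean zero. Put
$h(x)=\|f(x)\|$. By convexity and (\ref{key}), the mean of $h$ satisfies
$\Edb h\leq\tau_1(f)\leq18\,\sigma_2(f)^{1/2}$. The test inequality for scalar
maps gives
$$2\,{\rm Var}(h)=\tau_2(h)\leq9\,\sigma_2(h)\leq9\,\sigma_2(f).$$
Thus $\tau_2(f)\leq4\,\Edb h^2\leq37^2\sigma_2(f)$. This inequality is invariant
under translations of $f$. By integration and summation, it holds for all
$f:V_k\to X'$. Let $M$ be a locally finite metric space which contains all the
$H_k$ isometrically (see the last lemma of \cite{BL}). Then any $f:M\to X'$
satisfies $\frac12\rho_f(k)^2\leq37^2\omega_f(1)^2$ for all $k$, so it is not a
coarse embedding.

Finally, let $M$ be a countable group with a left invariant metric whose balls
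are finite. The metric $d'$ of Lemma \ref{cube} is then left invariant. We
replace the fixed colouring in that lemma by an invariant random one. Give the
points independent uniform labels in $[0,1]$, independent of the signs. Assign
to each point the least colour which is not used by the points within distance
$2R$ that have a smaller label.

This rule is almost surely well defined. Indeed, a given point starts at most
$J^n$ injective chains of $n$ steps of length at most $2R$, and the labels
decrease along such a chain with probability $1/(n+1)!$. The conclusion of Lemma
\ref{cube} is unchanged.

The group acts by measure preserving shifts on the space of labels and signs,
which is isomorphic to $[0,1]$. If $\pi_k$ denotes the associated isometric
representation on $Y_k$-valued functions, then $f_k(g)=\pi_k(g)f_k(e)$. So the
coarse embedding (\ref{emb}), with $x_0=e$, is a cocycle for the direct sum of
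the $\pi_k$. It is therefore the orbit map of a proper affine isometric action.
\end{proof}

Our last result shows how much room there is between the two notions of
universality.

\begin{Prop}\label{family} There are separable Banach spaces $X_A$, indexed by
the infinite subsets $A$ of $\Ndb$ and all coarsely universal for bounded
geometry, with the following property. If $A\setminus B$ is finite, then $X_A$
embeds linearly into $X_B$. Otherwise, some locally finite subset of $X_A$ does
not coarsely embed into $X_B$.
\end{Prop}

\begin{proof} We add one step to the construction. Once $R_k$ is known, we use
Lemma \ref{graph} to choose a graph $G_k$ which is a $D_k$-test, and in which at
least half of the pairs are at distance at least $R_k$. We then also require
that $J_k\geq|G_k|$ and $N_{k+1}\geq|G_k|^2$. Let
$$X_A=\Big(\sum_{k\in A}L_1([0,1];Y_k)\Big)_{\ell_1}.$$
The proof of (i) applies to $X_A$. Each summand is isomorphic to $L_1$, and $X_B$
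is isomorphic to its square. This settles the case where $A\setminus B$ is
finite.

Let now $k\in A\setminus B$. By Lemma \ref{first}, the test $G_k$ satisfies
(\ref{key}) in $Y_l$ for all $l\neq k$, and hence in $X_B$. The formula
$u(x)=(\min\{R_k,d(x,v)\})_{v\in G_k}$, completed by zeros, defines a
$1$-Lipschitz map from $G_k$ to $Q(R_k,J_k)$. It sends pairs at distance at least
$R_k$ to pairs at distance at least $R_k$. So the map
$x\mapsto\delta_{u(x)}\in Y_k\subset X_A$ sends the edges to pairs at distance at
most $3$, and at least half of all pairs to pairs at distance at least
$2\cdot4^k$.

Suitable translates of these images, for $k\in A\setminus B$, form a locally
finite subset $M$ of $X_A$. Any $f:M\to X_B$ satisfies
$\frac12\rho_f(2\cdot4^k)\leq18\,\omega_f(3)$ for all $k\in A\setminus B$. If
there are infinitely many such $k$, then $f$ is not a coarse embedding.
\end{proof}

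\begin{Rem} Our results do not settle the question of \cite{EMN} on
nonpositively curved spaces. They show that a bounded geometry obstruction cannot
be deduced, for general targets, from the failure of coarse universality alone.
Note also that the inequalities (\ref{key}) are obtained along a very sparse
sequence of sizes. We do not know whether a Banach space which satisfies the
metric cotype inequality of \cite{MN08} with the sharp scaling parameter, in
every dimension, can be coarsely universal for bounded geometry.
\end{Rem}

\begin{thebibliography}{WW}

\bibitem{AMM} I. Aharoni, B. Maurey and B.S. Mityagin, Uniform embeddings of
metric spaces and of Banach spaces into Hilbert spaces, {\it Israel J. Math.},
{\bf 52} 1985, 251-265.

\bibitem{AKR} A. Andoni, R. Krauthgamer and I. Razenshteyn, Sketching and
embedding are equivalent for norms, arXiv:1411.2577.

\bibitem{As} P. Assouad, Plongements lipschitziens dans $\Rdb^n$, {\it Bull.
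Soc. Math. France}, {\bf 111} 1983, 429-448.

\bibitem{B} F. Baudier, Embeddings of proper metric spaces into Banach spaces,
{\it Houston J. Math.}, {\bf 38} 2012, 209-223.

\bibitem{BL} F. Baudier and G. Lancien, Embeddings of locally finite metric
spaces into Banach spaces, {\it Proc. Amer. Math. Soc.}, {\bf 136} 2008,
1029-1033.

\bibitem{H} B.M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and
Th. Schlumprecht, Expanders prevent Property (H), arXiv:2609.22416.

\bibitem{BG} N. Brown and E. Guentner, Uniform embeddings of bounded geometry
spaces into reflexive Banach spaces, {\it Proc. Amer. Math. Soc.}, {\bf 133}
2005, 2045-2050.

\bibitem{CL} L. Cheng and C. Liu, A coarsely and uniformly universal Banach
space with finite cotype, arXiv:2612.09743.

\bibitem{EMN} A. Eskenazis, M. Mendel and A. Naor, Nonpositive curvature is not
coarsely universal, {\it Invent. Math.}, {\bf 217} 2019, 833-886.

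\bibitem{JR} W.B. Johnson and N.L. Randrianarivony, $\ell_p$ ($p>2$) does not
coarsely embed into a Hilbert space, {\it Proc. Amer. Math. Soc.}, {\bf 134}
2006, 1045-1050.

\bibitem{K} N.J. Kalton, Coarse and uniform embeddings into reflexive spaces,
{\it Q. J. Math.}, {\bf 58} 2007, 393-414.

\bibitem{KY} G. Kasparov and G. Yu, The coarse geometric Novikov conjecture and
uniform convexity, {\it Adv. Math.}, {\bf 206} 2006, 1-56.

\bibitem{L} V. Lafforgue, Propri\'et\'e (T) renforc\'ee banachique et
transformation de Fourier rapide, {\it J. Topol. Anal.}, {\bf 1} 2009, 191-206.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, {\it
Combinatorica}, {\bf 8} 1988, 261-277.

\bibitem{MP} B. Maurey and G. Pisier, S\'eries de variables al\'eatoires
vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de
Banach, {\it Studia Math.}, {\bf 58} 1976, 45-90.

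\bibitem{MN04} M. Mendel and A. Naor, Euclidean quotients of finite metric
spaces, {\it Adv. Math.}, {\bf 189} 2004, 451-494.

\bibitem{MN08} M. Mendel and A. Naor, Metric cotype, {\it Ann. of Math.}, {\bf
168} 2008, 247-298.

\bibitem{MN14} M. Mendel and A. Naor, Nonlinear spectral calculus and
super-expanders, {\it Publ. Math. Inst. Hautes \'Etudes Sci.}, {\bf 119} 2014,
1-95.

\bibitem{O09} M.I. Ostrovskii, Coarse embeddability into Banach spaces, {\it
Topology Proc.}, {\bf 33} 2009, 163-183.

\bibitem{O13} M.I. Ostrovskii, Different forms of metric characterizations of
classes of Banach spaces, {\it Houston J. Math.}, {\bf 39} 2013, 889-906.

\bibitem{Oz} N. Ozawa, A note on non-amenability of $\mathcal B(\ell_p)$ for
$p=1,2$, {\it Internat. J. Math.}, {\bf 15} 2004, 557-565.

\bibitem{T} R. Tessera, Coarse embeddings into a Hilbert space, Haagerup
property and Poincar\'e inequalities, {\it J. Topol. Anal.}, {\bf 1} 2009,
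87-100.

\end{thebibliography}
\end{document}
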